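# Q-polynomial distance-regular graphs with a second Q- or P-polynomial ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickie classified the distance-regular graphs with two Q-polynomial orderings for diameter $d\ge5$, and Ma and Koolen did so for $d=4$. We settle the remaining case $d=3$. The main step is the classification of almost dual bipartite graphs of diameter 3. We also solve the dual problem: the two-parameter family of almost bipartite Q-polynomial graphs left open by Lang and Terwilliger is empty. As a consequence we determine, for all $d\ge3$, the Q-polynomial distance-regular graphs with a second P-polynomial ordering.

## 1. Introduction

Throughout, $\Gamma$ is a distance-regular graph with $n$ vertices, diameter $d\ge3$ and valency $k\ge3$. It is *almost bipartite* if $a_1=\dots=a_{d-1}=0\ne a_d$. A Q-polynomial ordering is *almost dual bipartite* if $a_1^*=\dots=a^*_{d-1}=0\ne a_d^*$.

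### Previous results

Dickie [D] classified the graphs with two Q-polynomial orderings for $d\ge5$, and Ma and Koolen [MK] extended this to $d=4$. Their lists consist of (a)–(e) below. For $d=3$, [MK] gives only examples.

These results rest on Dickie's classification of almost dual bipartite graphs, which requires $d\ge4$. Lansdown, Martin, Munemasa, Suda and Tanaka [LMMST] recently noted the gap at $d=3$. They treated that case under the extra hypothesis that the spherical embedding is a 5-design.

On the dual side, Lang and Terwilliger [LT] classified the almost bipartite Q-polynomial graphs, except for a two-parameter family with $d=3$. Miklavič [M] excluded the members of that family with $c_2=1$.

### New results

**Theorem 1.** *Let $d\ge3$ and $k\ge3$. Then $\Gamma$ has two Q-polynomial orderings if and only if it is one of the following:*

- (a) *the cube $H(d,2)$ with $d$ even;*
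- (b) *the halved $(2d+1)$-cube;*
- (c) *the folded $(2d+1)$-cube;*
- (d) *the dual polar graph $[{}^2A_{2d-1}(r)]$, with $r$ a prime power;*
- (e) *a Hadamard graph ($d=4$);*
- (f) *a nonbipartite Taylor graph, with array $\{k,\mu,1;1,\mu,k\}$ and $\mu\le k-2$;*
- (g) *the incidence graph of a symmetric design, with array $\{k,k-1,k-\mu;1,\mu,k\}$ and $\mu\le k-2$.*

**Theorem 2.** *If $d=3$ and $\Gamma$ has an almost dual bipartite ordering, then $\Gamma$ is the halved 7-cube, the folded 7-cube, or $[{}^2A_5(r)]$.*

**Theorem 3.** *If $\Gamma$ is almost bipartite and Q-polynomial, then it is the folded $(2d+1)$-cube or the Odd graph $O_{d+1}$.*

**Theorem 4.** *Let $\Gamma$ be Q-polynomial. Its association scheme has a second P-polynomial ordering if and only if $\Gamma$ is $O_{d+1}$, the Johnson graph $J(2d+1,d)$, or a graph in (a), (b), (c), (e), (f) or (g).*

In Theorems 1 and 3 the case $d=3$ is new, and the cases $d\ge4$ are quoted from [D, MK, LT]. The bound $d\ge3$ in Theorem 1 cannot be lowered, because every primitive strongly regular graph has two Q-polynomial orderings.

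## 2. Notation and quoted results

We use the notation of [BCN]. Given a Q-polynomial ordering $E_0,\dots,E_d$, which is determined by $E_1$, let $\theta_i$ and $m_i$ be the eigenvalue and rank of $E_i$. Put
$$m=m_1,\qquad a_i^*=q^i_{1i},\qquad b_i^*=q^i_{1,i+1},\qquad c_i^*=q^i_{1,i-1}.$$
Then $a_i^*+b_i^*+c_i^*=m$, $c_1^*=1$, and $m_{i-1}b_{i-1}^*=m_ic_i^*>0$ for $1\le i\le d$.

The *cosines* $\sigma_i$ of an eigenvalue $\theta$ with idempotent $E$ are defined by $nE=\operatorname{rank}(E)\sum\sigma_iA_i$. They satisfy $\sigma_0=1$, $\sigma_1=\theta/k$ and
$$c_i(\sigma_{i-1}-\sigma_i)+b_i(\sigma_{i+1}-\sigma_i)=(\theta-k)\sigma_i.\tag{1}$$
Unless stated otherwise, $\sigma_i$ denotes the cosines of $E_1$. These are distinct, so (1) with $i=1$ gives $\theta_1\neq-1$ and
$$\frac{b_1}{\theta_1+1}=\frac{1-\sigma_1}{\sigma_1-\sigma_2}.\tag{2}$$
The dual recurrence is
$$c_i^*\theta_{i-1}+a_i^*\theta_i+b_i^*\theta_{i+1}=m\sigma_1\theta_i.\tag{3}$$

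Galois conjugation permutes the $E_i$, preserving ranks and the vanishing of Krein parameters. Hence it maps Q-polynomial orderings to Q-polynomial orderings.

We use the following known results.

**(K1)** [BCN, §4.1; MK, §2.2]. The cosines of the $j$-th largest eigenvalue have exactly $j-1$ sign changes. They decrease strictly for the second largest eigenvalue and alternate strictly in sign for the smallest.

**(K2)** (Leonard; Terwilliger and Vidunas [TV, Thm 5.3]; see [LMMST, §§2, 4].) There are reals $\beta,\gamma,\gamma^*,\omega,\eta$ such that
$$\theta_{i-1}-\beta\theta_i+\theta_{i+1}=\gamma,\qquad m(\sigma_{i-1}-\beta\sigma_i+\sigma_{i+1})=\gamma^*\qquad(0<i<d),$$
$$a_i^*(\theta_i-\theta_{i-1})(\theta_i-\theta_{i+1})=\gamma^*\theta_i^2+\omega\theta_i+\eta\qquad(0\le i\le d).$$
Here $\theta_{-1}$ and $\theta_{d+1}$ are defined by extending the first recurrence.

**(K3)** (Terwilliger; [BCN, Thm 4.4.4].) If an eigenvalue $\theta$ has multiplicity strictly between $1$ and $k$, then it is the second largest or the smallest eigenvalue, and $b_1/(\theta+1)$ is an algebraic integer.

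**(K4)** [JTZ, Thm 3.2]. If $a_1^*=0$, then
$$\frac{m-k}{k}=-\frac{(\theta_1+1)^2a_1(a_1+1)}{((a_1+1)\theta_1+k)^2+ka_1b_1}.$$

**(K5)** [P2]. In any Q-polynomial ordering, $m_i\le m_{d-i}$ for $i\le d/2$.

**(K6)** A Q-polynomial graph with $a_d=0$ or $a_d^*=0$ is bipartite or tight [P1]. A tight graph has $a_1\ne0$, and its local graphs have the eigenvalue $-1-b_1/(\theta+1)$, where $\theta$ is the second largest eigenvalue [JKT]. The tight graphs of diameter 3 are the nonbipartite Taylor graphs [JK].

**(K7)** [D, Thm 5.1.2; MK, §3.1]. If $\Gamma$ has two Q-polynomial orderings and $a_2^*=0$, then $a_1^*=0$.

**(K8)** The folded 7-cube and the halved 7-cube are determined by their arrays $\{7,6,5;1,2,3\}$ and $\{21,10,3;1,6,15\}$ [BCN, §9.2]. If $r\ge2$ is an integer and $\Gamma$ has array
$$\{r^5+r^3+r,\ r^5+r^3,\ r^5;\ 1,\ r^2+1,\ r^4+r^2+1\},$$
then $r$ is a prime power and $\Gamma=[{}^2A_5(r)]$ ([IS]; [BCN, Thm 9.4.7]).

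When $d=3$, we write $(i,j,l)$ for the ordering $E_0,E_i,E_j,E_l$. If this ordering is Q-polynomial, then $q^l_{ii}=0\ne q^j_{ii}$.

## 3. Proof of Theorem 2

Assume $d=3$ and $a_1^*=a_2^*=0\ne a_3^*$.

### 3.1 The eigenvalues are integers

Otherwise some Galois automorphism produces a second Q-polynomial ordering. It is not $(3,2,1)$, since $q^1_{33}\ne0$, and it is not $(2,1,3)$, since $q^1_{22}=0$. So the automorphism permutes $E_1,E_2,E_3$ cyclically.

Then $m_1=m_2=m_3$ and $q^2_{22}=0$. Hence $c_2^*=b_1^*=m-1$ and $c_3^*=b_2^*=1$. Computing the coefficient of $E_2$ in $E_1\circ E_1\circ E_2$ in two ways gives
$$0=c_2^*q^2_{22}=b_1^*c_2^*+b_2^*c_3^*-m=(m-1)(m-2).$$
Thus $m=2$ and $n=7$. But two vertices at distance 3 have disjoint closed neighbourhoods, so $n\ge2k+2\ge8$, a contradiction.

### 3.2 The parameters

As in [LMMST], the quadratic in (K2) vanishes at $\theta_0,\theta_1,\theta_2$, so $\gamma^*=\omega=\eta=0$. Since $a_3^*\ne0$, it follows that $\theta_4=\theta_3$. Put $\delta=\theta_2-\theta_3$ and $P=\beta^2+\beta-1$. Then
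$$\theta_1-\theta_2=\beta\delta,\qquad k-\theta_1=(\beta^2-1)\delta,\qquad k-\theta_2=P\delta,\tag{4}$$
$$\sigma_2=\beta\sigma_1-1,\qquad\sigma_3=\beta\sigma_2-\sigma_1.$$
In particular, $\beta$ is rational and $\beta\ne0,\pm1$.

Substituting (4) and $\theta_1=k\sigma_1$ into (3) for $i=1,2,3$ gives
$$m\sigma_3=-P,\quad b_2^*=\frac{mP\sigma_1}{\beta+1},\quad c_2^*=-\frac{m(\sigma_2+\sigma_3)}{\beta+1},\quad c_3^*=-m(\beta+1)\sigma_2.\tag{5}$$
So $\sigma_1,\sigma_2,\sigma_3$ and $\sigma_2+\sigma_3$ are nonzero.

As $a_1^*=0$, the sequence $\sigma_i^2-1/m$ is proportional to the cosines of $\theta_2$. Applying (1) to $\theta_1$ and $\theta_2$ therefore gives
$$\begin{aligned}
c_i(\sigma_{i-1}-\sigma_i)+b_i(\sigma_{i+1}-\sigma_i)&=-(\beta^2-1)\delta\sigma_i,\\
c_i(\sigma_{i-1}^2-\sigma_i^2)+b_i(\sigma_{i+1}^2-\sigma_i^2)&=-\delta(P\sigma_i^2+\sigma_3).
\end{aligned}$$
Solving these linear equations, with $c_1=1$, we obtain
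$$\begin{aligned}
k(1-\sigma_1)&=(\beta^2-1)\delta, &(1-\sigma_1)(1-\sigma_2)&=\delta\sigma_2(\sigma_3-\sigma_1),\\
b_1(\sigma_1-\sigma_2)(1-\sigma_2)&=\beta\delta(1-\sigma_1^2), &c_2(\sigma_1-\sigma_2)(\sigma_1-\sigma_3)&=\beta\delta(\sigma_3^2-\sigma_2^2),\\
b_2(\sigma_2-\sigma_3)(\sigma_1-\sigma_3)&=\delta\sigma_1(1-\sigma_2), &c_3(\sigma_2-\sigma_3)&=-(\beta^2-1)\delta\sigma_3.
\end{aligned}\tag{6}$$

**The case $\beta=2$.** Here $\sigma_i=1-ih$ for some $h\neq0$, and (6) gives $h=\delta/(2\delta-1)$. The array and multiplicity are
$$\{6\delta-3,\ 3\delta-2,\ \delta-1;\ 1,\ \delta+2,\ 3\delta+3\},\qquad m=10-\frac{15}{\delta+1}.$$
Since $\delta\ge2$ is an integer, $\delta\in\{2,4,14\}$. If $\delta=2$, then $c_3^*=m$, so $a_3^*=0$. If $\delta=14$, then $k_2=81\cdot40/16$ is not an integer. So $\delta=4$, and $\Gamma$ is the halved 7-cube.

**From now on let $\beta\ne2$.** Define the rational numbers
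$$b=\frac{1-\sigma_1}{\sigma_1-\sigma_2},\qquad e=\frac{\sigma_2-\sigma_3}{\sigma_1-\sigma_2},$$
$$M=b\beta-b-1,\qquad L=e\beta-e-1,\qquad R=e\beta-2.$$
The recurrence for the $\sigma_i$ gives
$$\beta=b+e,\qquad(\sigma_1,\sigma_2,\sigma_3)=\frac{(b-1,\ 1-e,\ -L)}{M},\qquad \sigma_2+\sigma_3=-\frac RM .$$
By (5) and the distinctness of the cosines, $b,e\notin\{0,\pm1\}$ and $L,M,R\ne0$. Now (6) becomes
$$\begin{aligned}
k&=\frac{(\beta^2-1)(b+1)M}{e^2-1}, &\delta&=\frac{b(b+1)(\beta-2)}{e^2-1},\\
b_1&=\frac{\beta b^2(b\beta-2)}{e^2-1}, &c_2&=\frac{\beta b(b+1)eR}{(e+1)(e^2-1)},\\
b_2&=\frac{b(b+1)(b^2-1)}{e(e+1)(e^2-1)}, &c_3&=\frac{b(b+1)(\beta^2-1)L}{e(e^2-1)}.
\end{aligned}\tag{7}$$
By (2), $a_1=k(1+\sigma_1)-b_1(b+1)/b$. Together with (5), this gives
$$a_1=\frac{(b+1)(b\beta-2)(e\beta-1)}{e^2-1},\qquad m=\frac{PM}{L},\qquad a_3^*=\frac{m\beta(b-e)}{M}.\tag{8}$$

### 3.3 The case $a_1=0$

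Since $b_1\ne0$, (8) gives $e=1/\beta$, and so $b=\beta-1/\beta$. Then
$$m=-P(\beta^3-\beta^2-2\beta+1),\qquad c_2=\frac{\beta P}{\beta+1}.$$
The first equation makes $\beta$ a rational root of a monic integer polynomial, so $\beta\in\mathbb Z$. As $\beta P\equiv1\pmod{\beta+1}$ and $\beta\neq0$, the second forces $\beta=-2$. Then (7) gives the array of the folded 7-cube.

In the remaining cases $a_1>0$. We have $m=1+b_1^*>1$, and $m<k$ by (K4). By (K3) and (2), **$b$ is an integer**, and $\theta_1$ is the smallest or the second largest eigenvalue.

### 3.4 The case where $\theta_1$ is the smallest eigenvalue

By (K1), $b$ and $e$ are negative. So $b\le-2$, $\beta<-2$ and $M>0$. In (7), $k>0$ forces $e^2<1$, and then $c_2>0$ forces $R<0$. Therefore
$$0<be<be+e^2=e\beta<2.$$

Write $e=x/y$ in lowest terms. Then $\beta=p/y$, where $p=by+x$ is coprime to $y$. Multiplying $mL=PM$ by $y^3$ gives
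$$my\,\bigl(x(p-y)-y^2\bigr)=(p^2+py-y^2)\bigl(b(p-y)-y\bigr).$$
Hence $y\mid bp^3$, so $y\mid b$. Thus $be$ is an integer, and $be=1$.

With $b=-r$ and $e=-1/r$, (7) is the last array in (K8). So $\Gamma=[{}^2A_5(r)]$.

### 3.5 The case where $\theta_1$ is the second largest eigenvalue

We show that this case is impossible. By (K1), $b,e>0$, so $b\ge2$ and $\beta>2$. By (4), $\delta>0$ and $\theta_1>\theta_2>\theta_3$. By (7), $e>1$, and so $L,M,R>0$. Since $a_3^*>0$, (8) gives $b>e$. Consequently
$$\sigma_0>\sigma_1>-\sigma_2>0>\sigma_2>\sigma_3.\tag{9}$$

**Claim.** $m_2\ge k$ and $m_3\ge k_2$.

*Proof.* The first inequality follows from (K3), because $m_2\ge m_1>1$ and $\theta_2$ is neither the second largest nor the smallest eigenvalue.

The second is suggested by dualizing the module structure found in [CMT]; we prove it directly. Fix a vertex $x$, and let $A^*$ be the diagonal matrix with entries $m\sigma_{\partial(x,y)}$. Recall that $E_iA^*E_j=0$ whenever $q^j_{1i}=0$. So, writing $V_i$ for the image of $E_i$,
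$$A^*(V_0+V_2)\subseteq V_1+V_3,\qquad A^*V_1\subseteq V_0+V_2.$$

Suppose $f$ is supported on $\Gamma_2(x)$ and $E_3f=0$. Write $f=f_0+f_1+f_2$ with $f_i\in V_i$, and put $\lambda=m\sigma_2$. From $A^*f=\lambda f$ we get
$$A^*(f_0+f_2)=\lambda f_1,\qquad A^*f_1=\lambda(f_0+f_2).$$
Hence $f'=f_0-f_1+f_2$ satisfies $A^*f'=-\lambda f'$. By (9), $-\lambda$ is not an eigenvalue of $A^*$. So $f'=0$, and then $f=0$. Thus $E_3$ is injective on a space of dimension $k_2$. ∎

By (5) and (8),
$$m-1=\frac{(\beta^2-1)(b\beta-2)}L,\qquad \frac m{c_2^*}=\frac{(\beta+1)M}R,\qquad\frac{b_2^*}{c_3^*}=\frac{P(b-1)}{(\beta+1)^2(e-1)}.$$
Using $m_2=m(m-1)/c_2^*$, $m_3=m_2b_2^*/c_3^*$, $k_2=kb_1/c_2$ and $\beta=b+e$, we find
$$\frac{m_2}{k}=\frac{(\beta+1)(b\beta-2)(e^2-1)}{(b+1)LR}=1+\frac{\beta(b-e)(e^2+e-1-b)}{(b+1)LR},$$
$$\frac{m_3}{k_2}=\frac{P(b-1)e}{(\beta+1)bL}=1-\frac{\beta(e^2+e-1-b)}{(\beta+1)bL}.$$
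By the Claim both ratios are at least $1$, which forces $b=e^2+e-1$.

So the rational number $e>1$ is an algebraic integer, and hence an integer $e\ge2$. Moreover
$$b^2-1=e(e+2)(e^2-1),\quad R=(e+2)(e^2-1),\quad b\beta-2=(e^2-1)(e^2+3e+1).$$
Then (7) gives
$$p^1_{23}=\frac{b_1b_2}{c_2}=\frac{(e^2+e-1)^2(e^2+3e+1)}{e}.$$
The numerator is $1$ modulo $e$, so $p^1_{23}$ is not an integer. This contradiction completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 1

By [D, MK] we may assume $d=3$.

### Necessity

A second ordering is one of $(3,2,1)$, $(2,3,1)$, $(3,1,2)$, $(2,1,3)$.

- For $(3,2,1)$ we have $a_3^*=0$. By (K6), $\Gamma$ is bipartite or as in (f).
- For $(2,3,1)$ we have $a_2^*=0$, and so $a_1^*=0$ by (K7). If $a_3^*=0$, use (K6) again. Otherwise Theorem 2 gives (b), (c) or (d).
- The case $(3,1,2)$ becomes the previous one on exchanging the two orderings.

It remains to treat $(2,1,3)$, where we show that $\Gamma$ is bipartite. Applying (K5) to both orderings gives $m_1=m_2=m$. Let $u_i,v_i,w_i$ be the entries of $nE_1,nE_2,nE_3$ at distance $i$. Then $1+u_i+v_i+w_i=0$ for $i\ne0$.

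Put $c=q^2_{11}>0$ and $c'=q^1_{22}>0$. Since $q^3_{11}=q^3_{22}=0$, we have $q^1_{11}=m-1-c$ and $q^2_{22}=m-1-c'$. So each pair $(u_i,v_i)$ solves
$$(u-m)(u+1)=c(v-u),\qquad(v-m)(v+1)=c'(u-v).$$
Eliminating $v$ gives a quartic in $u$. Hence the four distinct pairs $(u_i,v_i)$ are all the solutions.

The solutions with $u=v$ are $(m,m)$ and $(-1,-1)$. So $u_j=v_j=-1$ and $w_j=1$ for some $j$. Since $\theta_1\neq\theta_2$, we have $j\in\{2,3\}$. For $i\notin\{0,j\}$, subtracting the two equations gives
$$u_i+v_i=s:=m-1-c-c',\qquad w_i=-1-s.$$

Next, $u_iw_i=b_2^*v_i+a_3^*w_i$, where $b_2^*=m-c-c'=s+1$. Taking $i=j$ gives $a_3^*=s$. Taking $i=0$ then gives
$$mm_3=(s+1)m+sm_3.\tag{10}$$
Since $\theta_1+\theta_2=ks/m$ and $\theta_3=-k(s+1)/m_3$, equation (10) says that $\theta_3=\theta_1+\theta_2-k$. So $\theta_3$ is the smallest eigenvalue. By (K1), $w_1\ne w_2$, and hence $j=2$.

The cosine at distance 2 of an eigenvalue $\theta$ is $(\theta^2-a_1\theta-k)/(kb_1)$. So $u_2=v_2$ gives $\theta_1+\theta_2=a_1$, that is, $\theta_3=a_1-k$. The same formula then gives $w_2/m_3=1$, so $m_3=1$. By (10), $s=0$. Thus $\theta_3=-k$, and $\Gamma$ is bipartite.

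### The bipartite graphs, and sufficiency

Let $\Gamma$ be bipartite of diameter 3, with $c_2=\mu$. Its eigenvalues are $\pm k$ and $\pm\sqrt{k-\mu}$. Let $\theta$ be either of the last two.

Entrywise multiplication by $nE_{-k}$ exchanges the idempotents $E_\theta$ and $E_{-\theta}$. So the ordering $k,\theta,-\theta,-k$ is Q-polynomial exactly when $E_{-\theta}$ occurs in $E_\theta\circ E_\theta$. This holds whenever the cosines
$$1,\qquad\frac\theta k,\qquad-\frac{\mu}{k(k-1)},\qquad-\frac{\mu}{(k-1)\theta}$$
take at least three values. By (1), the second and third are equal only if $\theta=-1$.

So there are two Q-polynomial orderings when $\mu\le k-2$. When $\mu=k-1$, both $-1$ and $-k$ have repeated cosines, and there is only one. (Thus the complement of $K_{k+1}\times K_2$ should be removed from the examples in the final remark of [MK].)

The graphs in (a)–(f) are known to have two Q-polynomial orderings; see [D, MK] and, for (f), [BCN, p. 431]. ∎

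## 5. Proof of Theorem 3

Suppose $\Gamma$ is a counterexample. By [LT, Thm 1.1, Remarks 1.2 and 1.4], $d=3$ and there are integers $t\ge2$ and $\mu\ge1$ such that, with $P=t^2+t-1$,
$$k=P^2+t^2(t+2)\mu,\qquad c_2=\mu,\qquad c_3=t\theta_2,$$
$$\theta_1=-t\bigl(P+(t+1)\mu\bigr),\qquad\theta_2=P+t\mu,\qquad\theta_3=-P.$$
Their parameter $\beta$ equals $-t-1$. Note that $P$ is coprime to $t(t+1)(t+2)$, and that
$$k=t(t+2)\theta_2-(t+1)P,\quad k-1=t(t+2)(\theta_2-t),\quad k-\mu=P(\theta_2+\mu).\tag{11}$$

**Step 1: the multiplicity $m_1$.** Since $A^2=kI+\mu A_2$, we have
$$F:=\mu^{-1}(A-\theta_2I)(A-\theta_3I)=t(t+1)I-tA+A_2.$$
This matrix has rank $1+m_1$, and $\operatorname{tr}\bigl((kI+(t+1)A)F\bigr)=0$. Evaluate this trace on the eigenspaces, using $k+(t+1)\theta_1=-\theta_2$ and $k-\theta_3=t(\theta_2-\theta_1)$. The result is
$$m_1=\frac{t(t+2)\,k\,(k-\theta_2)}{\theta_2(\theta_3-\theta_1)}.\tag{12}$$

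**Step 2: a divisibility condition.** Let $g=\gcd(P,\mu)$, and write $P=gp$, $\mu=gu$. Put
$$w=\frac{\theta_2}g=p+tu,\qquad z=\frac{\theta_3-\theta_1}g=(t-1)p+t(t+1)u.$$
Then $w$ is coprime to $tpu$, and $z$ is coprime to $t$.

By (11), both $k/g$ and $(k-\theta_2)/g$ are congruent to $-(t+1)p$ modulo $w$. So (12) gives $w\mid(t+1)^2(t+2)$. Hence $w$ is coprime to $P$, and therefore also to $\mu=gu$.

Since $k_3=k(k-1)(k-\mu)/(\mu t\theta_2)$ is an integer, (11) gives $w\mid t^2(t+1)(t+2)P^2\mu$. Therefore
$$cw=(t+1)(t+2)$$
for some positive integer $c$.

**Step 3: $\mu=P$.** Put $h=cu$. Then $cp=(t+1)(t+2)-th>0$, so $1\le h\le t+3$. Put
$$Z=cz=(t+2)(t^2-1)+2th,\qquad K=(t+2)P+th.$$
By (11), $ck/g=(t+1)K$ and $c(k-\theta_2)/g=(t+1)(K-t-2)$. So (12) becomes
$$m_1=\frac{t(t+1)K(K-t-2)}{Z}.\tag{13}$$
We have the identities
$$K=Z+t(t+2-h),\qquad(t+1)(K-t-2)=(t+2)Z-t(t+3)h.$$
They show that $Z\mid t^3(t+3)h(t+2-h)$. Since $Z=cz$, $h=cu$ and $\gcd(z,t)=1$, it follows that
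$$Z\mid N:=(t+3)h(t+2-h).$$

Suppose $t\ge3$. If $h\le t+1$, then
$$0<N\le\tfrac14(t+3)(t+2)^2<(t+2)(t^2-1)<Z.$$
If $h=t+3$, then $0<|N|=(t+3)^2\le2th<Z$. Both are impossible, so $h=t+2$.

If $t=2$, then $w\ge3$ is an odd divisor of $12$. So $w=3$, $u=1$ and $c=4$, and again $h=t+2$.

Thus $cp=t+2=cu$, which means $\mu=P$. Now $K=Z$, and
$$k=(t+1)P(t^2+2t-1),\qquad m_1=t(t+1)(t+2)(t^2+2t-2).$$
As $2P>t(t+2)$, we obtain
$$2k-m_1>2(t+1)P\ge30.\tag{14}$$

**Step 4: a rank bound.** Take adjacent vertices $x,y$, and let $S=\Gamma(x)\setminus\{y\}$ and $S'=\Gamma(y)\setminus\{x\}$. Since $a_1=0$, these sets are disjoint, and distinct vertices in the same set are at distance 2. Since $a_2=0$, vertices in different sets are at distance 1 or 3.

So the principal submatrix of $F$ on $S\cup S'$ is
$$PI-tB+\begin{pmatrix}J&0\\0&J\end{pmatrix},$$
where $B$ is the adjacency matrix of the subgraph induced on $S\cup S'$.

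Now $\det(PI-tB)\equiv P^{2k-2}\equiv1\pmod t$, and $t\ge2$. So $PI-tB$ is nonsingular. The last summand has rank 2, and therefore
$$1+m_1=\operatorname{rank}F\ge2k-4.$$
This contradicts (14). ∎

## 6. Proof of Theorem 4

A second P-polynomial ordering of the distances has one of the following forms [BI, §III.4; BCN, §4.2D]:

- (I) $0,2,4,\dots,5,3,1$;
- (II) $0,d,1,d-1,2,\dots$;
- (III) $0,d,2,d-2,\dots,3,d-1,1$;
- (IV) $0,d-1,2,d-3,\dots,d-2,1,d$.

For $d=3$, types (III) and (IV) read $0,3,2,1$ and $0,2,1,3$. Exchanging the two orderings interchanges (I) and (II). Suzuki [S] proved that (III) requires $d\le4$.

We also use the identity
$$c_2\,p^{i+1}_{2i}=c_{i+1}(a_i+a_{i+1}-a_1),\tag{15}$$
and the fact that $a_1>0$ implies $a_i>0$ for $0<i<d$ [BCN, p. 178].

**Types (I) and (II).** In type (I), $p^{i+1}_{2i}=0$ for $1\le i\le d-2$. By (15), $a_2=0$. Hence $a_1=0$, and then $a_i=0$ for all $i<d$. As $\Gamma_2$ is connected, $\Gamma$ is almost bipartite. By Theorem 3 it is a folded cube or an Odd graph. Type (II) gives their distance-2 graphs, which are the halved $(2d+1)$-cube and $J(2d+1,d)$.

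**Type (IV), $d=3$.** By [BCN, Thm 1.5.5], $b_1\ge c_2$, that is, $k_2\ge k$, with equality only for Taylor graphs. Applying the inequality to both $\Gamma$ and $\Gamma_2$ gives equality. Since $\Gamma_2$ is connected, (f) holds.

**Type (IV), $d\ge4$.** The second ordering shows that $A_{d-1}$ does not occur in $A_{d-1}A_1$, and that $A_{d-1}A_d\in\operatorname{span}(A_1,A_d)$. The first fact gives $a_{d-1}=0$, so $a_1=0$. The second, with (15), gives $a_d=0$. By (K6), $\Gamma$ is bipartite.

As $\Gamma_{d-1}$ is connected, $d$ is even. By parity, $A_{d-1}A_d$ is a multiple of $A_1$. So all vertices of $\Gamma_d(x)$ have the same neighbourhood $\Gamma_{d-1}(x)$. Since $c_2<k$, this forces $k_d=1$.

A bipartite Q-polynomial antipodal double cover is 2-homogeneous [C]. For even $d\ge4$, such a graph is a cube or a Hadamard graph [N].

**Type (III), $d=3$.** Here $a_3=0$ and $\Gamma_3$ is connected. So $\Gamma$ is not antipodal, and (K6) gives (g).

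**Type (III), $d=4$.** We show that this case does not occur. The ordering is $0,4,2,3,1$, and the roles of $\Gamma$ and $\Gamma_4$ are symmetric. Both are nonbipartite with $a_4=0$, so both are tight. No such graph of diameter 4 appears in Theorem 1. Hence the Q-polynomial ordering is unique, and by Galois conjugation the $\sigma_i$ are rational.

Equation (1) with $i=4$ gives $\sigma_3=\sigma_1\sigma_4$. The cosine recurrence in (K2), applied to both graphs, gives
$$(1-\sigma_3)(\sigma_2-\sigma_3)=(\sigma_1-\sigma_2)(\sigma_1-\sigma_4)=(\sigma_4-\sigma_2)(\sigma_4-\sigma_1).$$
The second equality gives $\sigma_1+\sigma_4=2\sigma_2$. The first then becomes
$$(\sigma_2+\sigma_3)(1-\sigma_1)(1-\sigma_4)=0.$$
So $\sigma_3=-\sigma_2\neq0$. Putting $s=1+1/\sigma_1$, we get
$$(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=\Bigl(\frac1{s-1},\ \frac1{s^2-1},\ \frac{-1}{s^2-1},\ \frac{-1}{s+1}\Bigr).$$

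Here $s\ne0$, since $\sigma_1\ne\sigma_4$. Exchanging $\Gamma$ and $\Gamma_4$ replaces $s$ by $-s$, so we may assume $s>0$. Then $-1\le\sigma_1<1$ forces $s>2$. By (K1), $\theta_1$ is the second largest eigenvalue.

By (2) and (K6), the rational number $b_1/(\theta_1+1)=s-1-2/s$ is an integer. So $s$ is a rational root of a monic integer quadratic with constant term $-2$. This contradicts $s>2$.

**Sufficiency.** The folded and halved $(2d+1)$-cubes share an association scheme, as do $O_{d+1}$ and $J(2d+1,d)$. For (a), (e) and (f), the graph $\Gamma_{d-1}$ is again a cube, a Hadamard graph and a Taylor graph, respectively. For (g), $\Gamma_3$ is the incidence graph of the complementary design. ∎
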